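# Using Independent Outcomes to Obtain Finite-Sample Confidence Intervals for Synthetic Controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The synthetic control method is justified by a factor model, but its confidence intervals typically rely on further conditions, such as random assignment, consistently estimated weights, or a bias bound chosen by the analyst. We show that none of these is needed when two or more outcomes have independent errors that are exchangeable over time. Our interval has finite-sample coverage for arbitrary factors, loadings, error distributions, and dependence across units. With sub-Gaussian errors and co-moving outcomes, its length attains the minimax rate in the numbers of donors, periods, and outcomes. With one outcome, no valid interval in the same model can learn the weights.

**Key words:** synthetic control method, interactive fixed effects, finite-sample inference, minimax length

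**JEL classification codes:** C12, C14, C23

## 1 Introduction

The synthetic control method (SCM) compares one treated unit with a weighted average of untreated donors. Its standard justification is a factor model in which some unknown weights reproduce the latent component of the treated unit (Abadie, Diamond and Hainmueller, 2010). This model lets the treated unit be selected on its loadings, and it lets the factors trend or break. A basic question is whether the model supports a confidence interval that is both valid in finite samples and informative.

There are two obstacles. First, units differ in their loadings and periods differ in their factors, so permuting either one does not give an exact test. Second, the pre-treatment fit does not reveal the bias. A given lack of fit may be harmless noise, or it may be imbalance in a weak factor that becomes large after treatment.

In this paper we resolve the question for panels with several outcomes whose errors are independent. At the true weights the residuals are pure noise, so averaging $K$ outcomes divides their mean square by about $K$. At weights that leave a shared factor unbalanced, the reduction is smaller. We retain the weights that pass this comparison, and then apply a rank argument over time to all retained weights at once.

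We prove three main results, for $N$ donors and $T$ pre-treatment periods. The interval has the nominal coverage in finite samples, with no condition on the number or strength of the factors and no moment condition on the errors. Under additional conditions, its length for the effect on one outcome is at most of order

$$\sigma\sqrt{\log N}+\frac{B\sigma}{\sqrt K}\Big(\frac{\log N}{T}\Big)^{1/4}\qquad(\log N\le T).$$

Here $\sigma$ is the noise level and $B$ measures how far the post-treatment factors extrapolate from the past. The procedure uses neither quantity. Finally, no valid confidence set has a better rate, even if it is told $\sigma$ and $B$ and that the errors are Gaussian.

**Related literature.** The closest work is the conformal test of Chernozhukov, Wüthrich and Zhu (2021). It is exact when the data, including the factors, are exchangeable over time. Otherwise it is approximately valid under consistency or stability conditions. Sun, Ben-Michael and Feller (2023) adapt it to several outcomes and justify it as $N$ and $T$ grow. We use their model of weights common to all outcomes and their two measures of fit, one of which also appears in Tian, Lee and Panchenko (2023).

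Placebo tests (Abadie, Diamond and Hainmueller, 2010) and the intervals of Liu and Xu (2026) are exact under random assignment or exchangeability of units. Cattaneo, Feng and Titiunik (2021) give prediction intervals whose coverage holds up to approximation errors. Spruk (2026) and Alexopoulos (2026) allow for bias through a class or bound that the analyst supplies. Shi et al. (2021) identify the weights from auxiliary proxies and use large-sample inference. We know of no earlier interval that has finite-sample coverage under Assumptions 1 and 2 below and rate-optimal length.

Several of our tools are classical. The ratio of fits is the randomized-block statistic of Pitman (1938). Testing over a confidence set for a nuisance parameter follows Berger and Boos (1994), and taking order statistics of interval endpoints resembles the jackknife+ (Barber et al., 2021). The semidefinite relaxation is standard for quadratic programs on the simplex (Bomze and de Klerk, 2002). Fourth-root rates also arise in estimation bounds for SCM weights (Hirshberg, 2021). Our lower bound uses the second-moment method of Ingster and Suslina (2003).

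## 2 Preliminaries

We observe $Y_{itk}$ for units $i=0,\dots,N$, periods $t=1,\dots,T+1$, and outcomes $k=1,\dots,K$, where $N,T\ge2$. Only unit $0$ is treated, and only in period $T+1$. Thus

$$Y_{itk}=Y_{itk}(0)+\tau_k\mathbf 1\{i=0,\ t=T+1\}.$$

The target is $\theta=\sum_k\omega_k\tau_k$, for fixed $\omega_k\ge0$ that sum to one. This includes the effect on a single outcome and the average effect. The effects may be random. We write $\Delta$ for the simplex in $\mathbb R^N$, $\|\cdot\|$ for the Euclidean norm, and $C$ for absolute constants that may change between occurrences.

**Assumption 1 (Common weights).** The untreated outcomes are

$$Y_{itk}(0)=\mu_{ik}+\nu_{tk}+L_{itk}+\varepsilon_{itk},$$

where $\mu$, $\nu$ and $L$ are deterministic. There is a $\gamma^*\in\Delta$ such that $L_{0tk}=\sum_{j=1}^N\gamma_j^*L_{jtk}$ for all $t\le T+1$ and all $k$.

**Assumption 2 (Errors).** The arrays $(\varepsilon_{itk})_{i,t}$ are independent across $k$. For each $k$, the vectors $\varepsilon_{\cdot1k},\dots,\varepsilon_{\cdot,T+1,k}\in\mathbb R^{N+1}$ are exchangeable.

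These assumptions do not restrict the rank of $L$. The errors may have different laws for different units and outcomes, and may be arbitrarily dependent across units.

Fix $\alpha\in(0,1/2]$. A confidence set is *honest* if it contains $\theta$ with probability at least $1-\alpha$ in every model satisfying Assumptions 1 and 2.

Let $Z_{jtk}=Y_{0tk}-Y_{jtk}$, and let $\Pi=I-\mathbf 1\mathbf 1'/T$ be the centering matrix. The centered pre-treatment gaps are

$$z_{jk}=\Pi(Z_{j1k},\dots,Z_{jTk})',\qquad z_k(w)=\sum_jw_jz_{jk}\quad(w\in\mathbb R^N).$$

Let $d_{tk}(w)$ be $\sum_jw_j(L_{0tk}-L_{jtk})$ minus its pre-treatment mean, and let $d_k(w)=(d_{tk}(w))_{t\le T}$. We call $d_k(\gamma)$ the *imbalance* of $\gamma$. It vanishes at $\gamma^*$.

## 3 Honest Inference for SCM: Identification

### 3.1 One outcome

With a single outcome, a factor cannot be distinguished from noise that is correlated across units. This remains so however strong the factor and however long the panel.

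**Proposition 1.** *Let $K=1$, and let the data be generated with a constant effect $\tau$ and*

$$Y_{it}(0)=\phi_i\big(f_t+h\mathbf 1\{t=T+1\}\big)+\varepsilon_{it}.\tag{1}$$

*Here $f_t\sim\mathcal N(0,1)$ and $\varepsilon_{it}\sim\mathcal N(0,\sigma^2)$ are all independent, and $\phi_0$ lies between the smallest and largest donor loadings $\phi_-$ and $\phi_+$. For every $T$ and $\sigma$, every honest confidence set has expected Lebesgue measure at least $(1-\alpha)|h|(\phi_+-\phi_-)$.*

The quantity $|h|(\phi_+-\phi_-)$ is the range of the bias over the whole simplex. In this sense the pre-treatment data exclude no weights. The same proof applies to any $K$ if the errors may also be arbitrarily dependent across outcomes.

### 3.2 Two or more outcomes

From now on $K\ge2$. The concatenated and averaged measures of fit are

$$q_{\rm cat}^2(\gamma)=\frac1{KT}\sum_k\|z_k(\gamma)\|^2,\qquad q_{\rm avg}^2(\gamma)=\frac1T\Big\|\frac1K\sum_kz_k(\gamma)\Big\|^2 .$$

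At the true weights, their ratio obeys a bound that does not involve the error distribution.

**Proposition 2.** *Let $\kappa=2/\sqrt{\alpha(T-1)}$. Under Assumptions 1 and 2, with probability at least $1-\alpha/2$,*

$$Kq_{\rm avg}^2(\gamma^*)\le(1+\kappa)\,q_{\rm cat}^2(\gamma^*).\tag{2}$$

To see which weights violate (2), define the *shared imbalance*

$$S(w)=\frac1{K(K-1)T}\sum_{k\ne l}\langle d_k(w),d_l(w)\rangle .$$

If the errors are integrable, $Kq_{\rm avg}^2(\gamma)-q_{\rm cat}^2(\gamma)$ has mean $(K-1)S(\gamma)$. The unknown error covariance cancels.

## 4 Honest Inference for SCM: Confidence Intervals

### 4.1 Retained weights

Inequality (2), evaluated at $\gamma$, says that $\gamma'Q\gamma\le0$, where

$$Q_{jj'}=\sum_{k\ne l}\langle z_{jk},z_{j'l}\rangle-\kappa\sum_k\langle z_{jk},z_{j'k}\rangle .$$

This constraint need not be convex, so we relax it. Let $\mathcal D$ be the set of symmetric positive semidefinite $N\times N$ matrices whose entries are nonnegative and sum to one. The retained weights are

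$$\mathcal G=\{\Gamma\mathbf 1:\ \Gamma\in\mathcal D,\ \operatorname{tr}(Q\Gamma)\le0\}.$$

This is a compact convex subset of $\Delta$. Taking $\Gamma=\gamma\gamma'$ shows that it contains every $\gamma\in\Delta$ with $\gamma'Q\gamma\le0$.

### 4.2 Coverage

Let $g_t(\gamma)=\sum_{j,k}\gamma_j\omega_kZ_{jtk}$ be the gap between the treated unit and its synthetic control in period $t$. For each $t\le T$, compute

$$a_t=\min_{\gamma\in\mathcal G}\{g_{T+1}(\gamma)-g_t(\gamma)\},\qquad b_t=\max_{\gamma\in\mathcal G}\{g_{T+1}(\gamma)-g_t(\gamma)\}.$$

These are $2T$ semidefinite programs, each with an $N\times N$ variable. With $m=\lfloor\alpha(T+1)/4\rfloor$, define

$$\widehat I=\big[\,m\text{-th smallest }a_t,\ \ m\text{-th largest }b_t\,\big].$$

If $m=0$, set $\widehat I=\mathbb R$. If $m\ge1$ and $\mathcal G$ is empty, the model is rejected and $\widehat I$ is empty.

**Theorem 1.** *Under Assumptions 1 and 2, $\mathbb P(\theta\in\widehat I)\ge1-\alpha$ for all $N,T,K\ge2$.*

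### 4.3 Main result: Optimal length

#### 4.3.1 Additional assumptions

The next two assumptions are used only to bound the length. Coverage holds whether or not they do.

**Assumption 3 (Tails).** The vectors $\varepsilon_{\cdot tk}$ are independent over $(t,k)$, and $\mathbb Ee^{x\varepsilon_{itk}}\le e^{x^2\sigma^2/2}$ for all real $x$.

**Assumption 4 (Shared factors).** For some $r\ge1$, $\rho\in(0,1]$ and $B\ge0$:

1. the linear map $w\mapsto(d_1(w),\dots,d_K(w))$ has rank at most $r$;
2. $S(w)\ge\rho\|d_k(w)\|^2/T$ for all $w\in\mathbb R^N$ and all $k$;
3. $\big|\sum_k\omega_kd_{T+1,k}(\gamma)\big|\le B\sqrt{S(\gamma)}$ for all $\gamma\in\Delta$.

Part 2 says that the outcomes move together. Part 3 bounds the post-treatment bias per unit of pre-treatment imbalance. All three parts are unchanged when $L$ is rescaled, so the factors may be arbitrarily weak.

**Example 1 (Linear factor model).** Let $L_{itk}=\phi_i'f_{tk}$, where the $f_{tk}\in\mathbb R^r$ have pre-treatment mean zero and $\|f_{tk}\|\le M$. Suppose the average of $f_{tk}f_{tl}'$ over $t\le T$ and $k\neq l$ has smallest eigenvalue $\lambda>0$. Then Assumption 4 holds with $\rho=\lambda/M^2$ and $B=M/\sqrt\lambda$, whatever the loadings.

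**Example 2 (Unit-specific trends).** Let $L_{itk}=\phi_i\beta_kt$ with $\beta_k\in[1/2,1]$. Then Assumption 4 holds with $r=1$, $\rho=1/4$ and $B=6$.

#### 4.3.2 Length bounds

**Theorem 2.** *Suppose that Assumptions 1–4 hold, that $T+1\ge4/\alpha$, and that $(K-1)\rho\ge4\kappa$. For $\eta\in(0,1/2]$, put*

$$\ell=\log\frac N{\alpha\eta},\qquad \delta^2=\frac{\sigma^2}K\left[\sqrt{\frac{\ell+1/\alpha}T}+\frac{r+\ell}{\rho T}\right].$$

*With probability at least $1-\eta$, every point of $\widehat I$ lies within distance*

$$C\Big[\sigma\|\omega\|\sqrt\ell+\Big(B+\sqrt{r/(\alpha\rho)}\Big)\delta\Big]$$

*of $\theta$.*

The condition $(K-1)\rho\ge4\kappa$ is equivalent to $(K-1)\sqrt{T-1}\ge8/(\rho\sqrt\alpha)$. It holds with two outcomes and a long panel, or with many outcomes and a panel of fixed length.

For fixed $(\alpha,\eta,r,\rho)$ and $B\ge1$, the length is therefore at most a constant multiple of

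$$R^*=\sigma\|\omega\|\sqrt{\log N}+\frac{B\sigma}{\sqrt K}\max\Big\{\Big(\frac{\log N}T\Big)^{1/4},\Big(\frac{\log N}T\Big)^{1/2}\Big\}.$$

Every term here is necessary, including the logarithms.

**Theorem 3.** *Let $\alpha\le1/10$, $T\ge20$ and $B\ge12$. Let $\mathcal C$ be a confidence set with coverage at least $1-\alpha$ whenever Assumption 1 holds and the errors are i.i.d. $\mathcal N(0,\sigma^2)$. It may depend on $\sigma$ and $B$. Then there is such a model, satisfying Assumption 4 with $r=\rho=1$ and this $B$, in which*

$$\mathbb P\big(\operatorname{diam}\mathcal C\ge R^*/C\big)\ge1/2 .$$

Thus validity for unknown error distributions and unknown dependence across units costs only a constant factor in length. The same is true of the convex relaxation and of not knowing $B$. Table 1 summarizes the rates.

| Target | Length due to noise | Length due to undetected imbalance |
|---|---|---|
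| Effect on one outcome | $\sigma\sqrt{\log N}$ | $B\sigma K^{-1/2}(\log N/T)^{1/4}$ |
| Average effect | $\sigma\sqrt{(\log N)/K}$ | $B\sigma K^{-1/2}(\log N/T)^{1/4}$ |

*Table 1: Order of the optimal length when $\log N\le T$.*

For the average effect, the interval shrinks at rate $K^{-1/2}$. This requires only one treated unit, one post-treatment period, and fixed $N$ and $T\ge4/\alpha-1$.

### 4.4 Recommendations for Practice

**Group outcomes that share shocks.** Independence across outcomes is a substantive restriction. Series with common transitory shocks should first be averaged into one series. Assumption 2 is then needed only for the group averages.

**Fix signs and scales separately.** The interval is informative when the outcomes are oriented to move together. Signs and scales can be set in advance or estimated from held-out periods. Conditioning on those periods preserves Assumption 2 for the others.

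**Thin serially dependent data.** Suppose each outcome's errors are stationary and independent beyond lag $p$. Keeping every $(p+1)$-th period, counting back from $T+1$, restores Assumption 2.

**Allow extrapolation if needed.** Suppose the true weights sum to one and lie in a known polytope larger than $\Delta$. Each vertex can be treated as a composite donor. Theorem 1 still applies, because it allows any dependence across donors.

## 5 Illustration: A Common Shock at the Treatment Date

Return to design (1), in which the factor jumps by $h$ when treatment begins. With one outcome, Proposition 1 forces an expected length of order $|h|(\phi_+-\phi_-)$ for every $T$.

Now add a second outcome with the same latent component and independent errors. For $T\ge20$, Lemma 4 below shows that Assumption 4 holds with $r=\rho=1$ and $B=2(|h|+3)$, except on a set of factor paths of probability at most $0.01$. For fixed $\alpha$ and large $T$, Theorem 2 gives a length of order at most

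$$\sigma\sqrt{\log N}+(1+|h|)\,\sigma(\log N/T)^{1/4}.$$

The spread of the loadings no longer appears, and the contribution of the shock vanishes as $T$ grows.

## 6 Conclusion

Two outcomes with independent errors suffice for distribution-free, finite-sample inference in the synthetic control factor model. The resulting interval has the optimal order of length, and its construction requires no rank, noise level, or bias bound.

The optimality concerns rates only. Our constants are conservative, and the interval is bounded only when $T+1\ge4/\alpha$. Sharper constants, and exact inference under serial dependence of unknown range, are not addressed here.

# Appendix

## A Auxiliary lemmas and proofs

Write $\xi_{jtk}=\varepsilon_{0tk}-\varepsilon_{jtk}$. Let $\xi_{jk}\in\mathbb R^T$ collect the pre-treatment values, and let $\xi_j\in\mathbb R^{TK}$ stack these over $k$. With $e_j$ the $j$-th coordinate vector,

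$$z_{jk}=d_k(e_j)+\Pi\xi_{jk}.$$

### A.1 Bounds for the relaxed weights

**Lemma 1.** *Let $\Gamma\in\mathcal D$ and $\gamma=\Gamma\mathbf 1$. For all conformable matrices $E$ and $H$:*

*(a) $|\operatorname{tr}(E\Gamma)|\le\max_{j,j'}|E_{jj'}|$;*

*(b) $\gamma\gamma'\preceq\Gamma$;*

*(c) $\sum_j\|H\Gamma e_j\|\le\sqrt{\operatorname{tr}(H\Gamma H')}$.*

*Proof.* Part (a) holds because the entries of $\Gamma$ are nonnegative and sum to one. Part (b) is the Cauchy–Schwarz inequality $(w'\Gamma\mathbf 1)^2\le(w'\Gamma w)(\mathbf 1'\Gamma\mathbf 1)$.

For (c), rows and columns with $\gamma_j=0$ vanish and can be deleted. Let $G=\operatorname{diag}(\gamma)$. Then

$$w'(G-\Gamma)w=\tfrac12\sum_{j,j'}\Gamma_{jj'}(w_j-w_{j'})^2\ge0 .$$

So $G^{-1/2}\Gamma G^{-1/2}$ has eigenvalues in $[0,1]$ and dominates its square. Equivalently, $\Gamma G^{-1}\Gamma\preceq\Gamma$. By Cauchy–Schwarz and $\sum_j\gamma_j=1$,

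$$\Big(\sum_j\|H\Gamma e_j\|\Big)^2\le\sum_j\frac{\|H\Gamma e_j\|^2}{\gamma_j}=\operatorname{tr}(H\Gamma G^{-1}\Gamma H')\le\operatorname{tr}(H\Gamma H').\qquad\square$$

### A.2 Bounds for the noise

We use the Hanson–Wright inequality (Rudelson and Vershynin, 2013). Let $x$ have independent, centered coordinates that are sub-Gaussian with parameter $\sigma$, and let $A$ be a fixed matrix. For $u>0$, with probability at least $1-2e^{-u}$,

$$|x'Ax-\mathbb E\,x'Ax|\le C\sigma^2\big(\|A\|_F\sqrt u+\|A\|_{\rm op}\,u\big).$$

**Lemma 2.** *Suppose Assumption 3 holds. Let $V$ be a fixed orthogonal projection on $\mathbb R^{TK}$ of rank at most $r$, and let $E_{jj'}=\sum_{k\ne l}\langle\xi_{jk},\Pi\xi_{j'l}\rangle$. With probability at least $1-\eta/2$, for all $j$ and $j'$,*

$$|E_{jj'}|\le C\sigma^2K(\sqrt{T\ell}+\ell),\qquad\|\xi_j\|^2\le C\sigma^2(KT+\ell),\qquad\|V\xi_j\|^2\le C\sigma^2(r+\ell).$$

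*Proof.* Each of the vectors $\xi_j$ and $\xi_j\pm\xi_{j'}$ has independent centered coordinates. These are sub-Gaussian with parameter $4\sigma$, whatever the dependence across units.

Let $A=(\mathbf 1\mathbf 1'-I_K)\otimes\Pi$. It is symmetric with zero diagonal, and it satisfies $\|A\|_F\le K\sqrt T$ and $\|A\|_{\rm op}\le K$. Moreover,

$$4E_{jj'}=(\xi_j+\xi_{j'})'A(\xi_j+\xi_{j'})-(\xi_j-\xi_{j'})'A(\xi_j-\xi_{j'}),$$

and both quadratic forms have mean zero.

Apply Hanson–Wright to these forms, and to $\xi_j'\xi_j$ and $\xi_j'V\xi_j$, whose means are at most $4\sigma^2KT$ and $4\sigma^2r$. There are at most $4N^2$ forms. A union bound with $u=\log(16N^2/\eta)\le C\ell$ gives the result. $\square$

### A.3 Bounds for the imbalance

**Lemma 3.** *Under the conditions of Theorem 2, with probability at least $1-\eta/2$, every $\gamma\in\mathcal G$ satisfies $S(\gamma)\le C\delta^2$.*

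*Proof.* Write $S(w)=w'\mathbf Sw$ with $\mathbf S$ symmetric. By Assumption 4(2), $\mathbf S\succeq0$. Define $H:\mathbb R^N\to\mathbb R^{TK}$ by

$$Hw=\Big(\sum_{k\ne l}d_k(w)\Big)_{l=1,\dots,K}.$$

Its rank is at most $r$. Expanding the square and using Assumption 4(2),

$$\|Hw\|^2=(K-1)\sum_k\|d_k(w)\|^2+(K-2)K(K-1)T\,S(w)\le\frac{K^3T}\rho S(w).\tag{3}$$

Work on the event of Lemma 2, with $V$ the projection onto the range of $H$. Take any $\Gamma\in\mathcal D$ with $\operatorname{tr}(Q\Gamma)\le0$, and put $s^2=\operatorname{tr}(\mathbf S\Gamma)$. The constraint says that $U\le\kappa D$, where

$$U=\sum_{j,j'}\Gamma_{jj'}\sum_{k\ne l}\langle z_{jk},z_{j'l}\rangle,\qquad D=\sum_{j,j'}\Gamma_{jj'}\sum_k\langle z_{jk},z_{j'k}\rangle .$$

We first bound $U$ from below. Since $\Pi d_k(w)=d_k(w)$,

$$U=K(K-1)Ts^2+2\sum_j\langle H\Gamma e_j,\xi_j\rangle+\operatorname{tr}(E\Gamma).$$

By Lemma 1(c), inequality (3) and Lemma 2,

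$$\Big|\sum_j\langle H\Gamma e_j,\xi_j\rangle\Big|\le\max_j\|V\xi_j\|\sqrt{\operatorname{tr}(H\Gamma H')}\le C\sigma s\sqrt{K^3T(r+\ell)/\rho}.$$

By Lemma 1(a), $|\operatorname{tr}(E\Gamma)|\le C\sigma^2K(\sqrt{T\ell}+\ell)$.

Next we bound $D$ from above. For every $w$,

$$\sum_k\|z_k(w)\|^2\le\frac{2KT}\rho S(w)+2\Big\|\sum_jw_j\xi_j\Big\|^2 .$$

Take the trace of this inequality between quadratic forms against $\Gamma\succeq0$, and apply Lemma 1(a) to the last term. This gives

$$D\le2KTs^2/\rho+C\sigma^2(KT+\ell).$$

Since $(K-1)\rho\ge4\kappa$, we have $K(K-1)T-2\kappa KT/\rho\ge K^2T/4$. Substituting the bounds into $U\le\kappa D$ and dividing by $K^2T/4$ yields

$$s^2\le C\sigma s\sqrt{\frac{r+\ell}{\rho KT}}+\frac{C\sigma^2}K\Big[\sqrt{\frac\ell T}+\frac\ell T+\kappa+\frac{\kappa\ell}{KT}\Big].$$

Now $\kappa\le K$ and $\kappa\le C/\sqrt{\alpha T}$. Solving the quadratic inequality gives $s^2\le C\delta^2$. Finally, Lemma 1(b) gives $S(\Gamma\mathbf 1)\le s^2$. $\square$

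### A.4 Tools for the lower bound

**Lemma 4.** *Let $T\ge20$ and let $f_1,\dots,f_{T+1}$ be i.i.d. $\mathcal N(0,v)$. Put $\bar f=T^{-1}\sum_{t\le T}f_t$ and $s_f^2=T^{-1}\sum_{t\le T}(f_t-\bar f)^2$. With probability at least $0.99$, both $s_f\ge\sqrt v/2$ and $|f_{T+1}-\bar f|\le3\sqrt v$.*

*Proof.* We have $Ts_f^2/v\sim\chi^2_{T-1}$ and $T/4\le x(T-1)$ for $x=5/19$. The Chernoff bound $(xe^{1-x})^{(T-1)/2}$ on the first failure probability is below $0.004$. The variable $f_{T+1}-\bar f$ is centered normal with variance at most $1.05v$, so the second failure probability is also below $0.004$. $\square$

**Lemma 5.** *Put $\Lambda=\log(1+(N-1)/4)$. Let $P$ be a mixture of models with $\theta=0$, and let $P_2,\dots,P_N$ be mixtures of models with $\theta=\theta_1$. Suppose $\mathcal C$ has coverage at least $0.9$ in all of these models. Suppose also that $R_j=dP_j/dP$ satisfies $\mathbb E_PR_j^2\le e^\Lambda$, and $\mathbb E_PR_jR_{j'}=1$ for $j\ne j'$. Then*

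$$P(\operatorname{diam}\mathcal C\ge|\theta_1|)\ge0.55 .$$

*Proof.* Let $\bar P$ be the average of the $P_j$. Its chi-square divergence from $P$ is at most $(e^\Lambda-1)/(N-1)=1/4$. The total variation distance is at most half the square root of this, which is $1/4$. Hence $P(\theta_1\in\mathcal C)\ge0.65$, while $P(0\in\mathcal C)\ge0.9$. $\square$

## B Proofs of main results

**Proof of Proposition 1.** Fix $x\in[\phi_-,\phi_+]$. Define another model, with no fixed effects, by

$$\tilde\varepsilon_{it}=\phi_if_t+\varepsilon_{it},\qquad\tilde L_{jt}=h\phi_j\mathbf 1\{t=T+1\}\ \ (j\ge1),\qquad\tilde L_{0t}=hx\mathbf 1\{t=T+1\},$$

and give it the effect $\tilde\tau=\tau+h(\phi_0-x)$.

Its error vectors are i.i.d. over time, and $x$ is a convex combination of donor loadings. So Assumptions 1 and 2 hold. It generates exactly the same observations as (1). An honest set therefore contains $\tau+h(\phi_0-x)$ with probability at least $1-\alpha$ under (1). Integrating over $x$ proves the claim. $\square$

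**Proof of Proposition 2.** Write $z_k=z_k(\gamma^*)=\Pi\sum_j\gamma_j^*\xi_{jk}$. These vectors are independent, and each has exchangeable coordinates that sum to zero. Inequality (2) is equivalent to $U\le\kappa D$, where $U=\sum_{k\ne l}\langle z_k,z_l\rangle$ and $D=\sum_k\|z_k\|^2$.

Apply an independent uniform permutation to the coordinates of each $z_k$, and call the results $\tilde z_k$. This changes neither the joint law nor $D$. Conditionally on the original vectors, the $\tilde z_k$ are independent, with mean zero and covariance $\|z_k\|^2\Pi/(T-1)$.

The inner products for distinct pairs $k<l$ are conditionally uncorrelated, since some index appears only once in their product. Hence

$$\mathbb E[\tilde U^2\mid z]=\frac4{T-1}\sum_{k<l}\|z_k\|^2\|z_l\|^2\le\frac{2D^2}{T-1}.$$

If $D=0$, then $\tilde U=0$. Otherwise, Chebyshev's inequality bounds the conditional probability of $\tilde U>\kappa D$ by $2/(\kappa^2(T-1))=\alpha/2$. $\square$

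**Proof of Theorem 1.** We may assume $m\ge1$. Put $\zeta_t=\sum_{j,k}\gamma_j^*\omega_k\xi_{jtk}$. By Assumption 2, $\zeta_1,\dots,\zeta_{T+1}$ are exchangeable. By Assumption 1,

$$g_{T+1}(\gamma^*)-g_t(\gamma^*)=\theta+\zeta_{T+1}-\zeta_t .$$

On the event $\gamma^*\in\mathcal G$, this number lies in $[a_t,b_t]$ for every $t\le T$.

On that event, suppose $\theta$ is below the $m$-th smallest $a_t$. Then fewer than $m$ periods $t\le T$ have $\zeta_t\ge\zeta_{T+1}$. In any list of numbers, at most $m$ entries are matched or exceeded by fewer than $m$ of the others. By exchangeability, the probability that $\zeta_{T+1}$ is such an entry is at most $m/(T+1)\le\alpha/4$.

The upper endpoint is symmetric. By Proposition 2, $\mathbb P(\gamma^*\notin\mathcal G)\le\alpha/2$. The three probabilities sum to at most $\alpha$. $\square$

**Proof of Theorem 2.** The claim is trivial when $\mathcal G$ is empty. Otherwise define

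$$s^2=\max_{\gamma\in\mathcal G}S(\gamma),\qquad x_t=\max_{\gamma\in\mathcal G}\Big|\sum_k\omega_kd_{tk}(\gamma)\Big|,\qquad y_t=\max_j\Big|\sum_k\omega_k\xi_{jtk}\Big| .$$

For each $t\le T$,

$$\max\{|a_t-\theta|,|b_t-\theta|\}\le x_{T+1}+x_t+y_{T+1}+y_t.\tag{4}$$

Since $m\ge1$, we have $T/m\le8/\alpha$.

*Imbalance terms.* Assumption 4(3) gives $x_{T+1}\le Bs$. For $\gamma\in\mathcal G$, the vector $\sum_k\omega_kd_k(\gamma)$ has squared norm at most $Ts^2/\rho$. It lies in a fixed subspace of $\mathbb R^T$ of dimension at most $r$.

Let $W$ be the orthogonal projection onto that subspace. Then $x_t^2\le W_{tt}Ts^2/\rho$ for $t\le T$, so $\sum_{t\le T}x_t^2\le rTs^2/\rho$. It follows that fewer than $m/2$ periods $t\le T$ have $x_t>4s\sqrt{r/(\alpha\rho)}$.

*Noise terms.* By Assumption 3,

$$\mathbb P(y_t>y)\le2N\exp\{-y^2/(8\sigma^2\|\omega\|^2)\}.$$

Choose $y=C\sigma\|\omega\|\sqrt\ell$ so that this is at most $\alpha\eta/64$. By Markov's inequality, the probability that at least $m/2$ periods $t\le T$ have $y_t>y$ is at most $(2T/m)(\alpha\eta/64)\le\eta/4$. Also, $\mathbb P(y_{T+1}>y)\le\eta/4$.

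*Conclusion.* Combine these bounds with Lemma 3. With probability at least $1-\eta$, we have $s\le C\delta$, and the right side of (4) is at most

$$Bs+4s\sqrt{r/(\alpha\rho)}+2y$$

for all but at most $m-1$ periods. The $m$-th smallest $a_t$ is then at least $\theta$ minus this quantity. The $m$-th largest $b_t$ is at most $\theta$ plus this quantity. $\square$

**Proof of Theorem 3.** We apply Lemma 5 three times. Every model below has $\mu=\nu=0$ and i.i.d. $\mathcal N(0,\sigma^2)$ errors. Entries of $L$ that are not specified are zero.

*Step 1: the noise term.* Under $P$, let $L=0$ and $\tau=0$. This model satisfies Assumption 4. Under $P_j$, let

$$L_{0,T+1,k}=L_{j,T+1,k}=-\tau_k=\sigma\sqrt\Lambda\,\omega_k/\|\omega\| .$$

Assumption 1 holds with $\gamma^*=e_j$. Only the observations of donor $j$ change in law, through a mean shift of norm $\sigma\sqrt\Lambda$. The $R_j$ are therefore independent under $P$, with $\mathbb E_PR_j^2=e^\Lambda$. By Lemma 5, $\operatorname{diam}\mathcal C\ge\sigma\|\omega\|\sqrt\Lambda$ with probability at least $0.55$.

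*Step 2: a construction for the imbalance term.* Let $y>0$, $v=\sigma^2y/K$ and $h=B\sqrt v/4$. Given a path $f_1,\dots,f_{T+1}$, define the following models, with the same values for every $k$.

- Under $P$: $L_{0tk}=L_{1tk}=f_t+h\mathbf 1\{t=T+1\}$ and $\tau_k=0$.
- Under $P_j$, for $j\ge2$: $L_{1tk}=f_t+h\mathbf 1\{t=T+1\}$, $L_{0tk}=L_{jtk}=f_t$, and $\tau_k=h$.

Assumption 1 holds, with $\gamma^*=e_1$ and $\gamma^*=e_j$ respectively. The targets are $0$ and $h$. The only observable difference is that donor $j$ loads on $f$ under $P_j$.

Under $P$, we have $d_{tk}(w)=(f_t-\bar f)\sum_{j\ge2}w_j$ for $t\le T$. Hence Assumption 4 holds with $r=\rho=1$ whenever

$$|f_{T+1}+h-\bar f|\le Bs_f.\tag{5}$$

Under $P$, the observations of donors $2,\dots,N$ are independent of each other and of units $0$ and $1$. The ratio $R_j$ depends only on units $0$, $1$ and $j$. Given the observations of units $0$ and $1$, the $R_j$ are thus independent with mean one. So $\mathbb E_PR_jR_{j'}=1$ for $j\neq j'$, whether $f$ is fixed or drawn from a prior.

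*Step 3: a fixed path.* Take $y=\Lambda/T$ and a fixed path with $\bar f=f_{T+1}=0$ and $s_f^2=v$. Then (5) holds, and

$$\mathbb E_PR_j^2=\exp(KTv/\sigma^2)=e^\Lambda .$$

By Lemma 5, with probability at least $0.55$,

$$\operatorname{diam}\mathcal C\ge\frac{B\sigma}{4\sqrt K}\Big(\frac\Lambda T\Big)^{1/2}.$$

*Step 4: a random path.* If $\Lambda>T$, then $(\Lambda/T)^{1/2}\ge(\Lambda/T)^{1/4}$ and Step 3 suffices. Suppose $\Lambda\le T$. Take $y=\frac14\sqrt{\Lambda/T}\le\frac14$, and draw the $f_t$ i.i.d. from $\mathcal N(0,v)$.

Subtract the known shift $h$ from the last observations of units $0$ and $1$. Then let $X_{it}=\sum_kY_{itk}/(\sigma\sqrt K)$. The components orthogonal to these sums are independent noise, with the same law under $P$ and $P_j$. Periods are independent.

Under $P$, $X_{jt}$ is $\mathcal N(0,1)$ and independent of $(X_{0t},X_{1t})$. Under $P_j$, its conditional law given $(X_{0t},X_{1t})$ is $\mathcal N(M_t,1+u)$, where

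$$u=\frac y{1+2y},\qquad M_t=u(X_{0t}+X_{1t})\sim\mathcal N\Big(0,\frac{2y^2}{1+2y}\Big).$$

A Gaussian integral shows that the second moment of the one-period likelihood ratio is

$$(1-u^2)^{-1/2}\,\mathbb E\exp\Big(\frac{M_t^2}{1-u}\Big)=(1-u^2)^{-1/2}\Big(1-\frac{4y^2}{1+y}\Big)^{-1/2}\le(1-5y^2)^{-1/2}\le e^{5y^2}.$$

Hence $\mathbb E_PR_j^2\le e^{5(T+1)y^2}\le e^\Lambda$, and Lemma 5 gives $P(\operatorname{diam}\mathcal C\ge h)\ge0.55$.

On the event of Lemma 4, since $B\ge12$,

$$|f_{T+1}+h-\bar f|\le(3+B/4)\sqrt v\le B\sqrt v/2\le Bs_f .$$

So (5) fails with prior probability at most $0.01$. There is therefore a fixed path satisfying (5) for which, with probability at least $1/2$,

$$\operatorname{diam}\mathcal C\ge h=\frac{B\sigma}{8\sqrt K}\Big(\frac\Lambda T\Big)^{1/4}.$$

Finally, $\Lambda\ge(\log N)/C$ for $N\ge2$. The largest of the bounds in Steps 1, 3 and 4 is thus at least $R^*/C$. $\square$
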